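\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{openproblem}[thm]{Open problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\diag}{diag}

\title[Decidability in tropical geometry]{On the frontiers of decidability \\ in tropical geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Theobald proved that it is co-$\NP$-hard to decide whether an intersection of tropical quadrics is a tropical variety, and he asked about the linear case. We show that the problem is undecidable, even for a fixed number of linear polynomials in a fixed number of variables. In fact, every recursively enumerable set is the set of \textsc{Yes}-instances in a family of linear systems whose coefficients are affine functions of one integer parameter. We also show that deciding the connectivity of an intersection of tropical quadrics is PSPACE-complete. Both results are optimal with respect to the degree.
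\end{abstract}

\maketitle

\section{Introduction}

A finite intersection of tropical hypersurfaces is called a tropical prevariety. It is a tropical variety if it coincides, as a set, with the tropicalization of an algebraic variety over the field of complex Puiseux series. Theobald \cite{Th} studied the complexity of three questions about a prevariety: is it nonempty (\textsc{Tropical Intersection}), is it a tropical variety (\textsc{Tropical Consistency}), and is it connected (\textsc{Tropical Connectivity})? By his main theorem, the first problem is $\NP$-complete for quadratic polynomials, the second is co-$\NP$-hard for quadratic polynomials, and the third is co-$\NP$-hard for cubic polynomials. For each of them he asked what happens when the degree is lowered by one.

Grigoriev and Podolskii \cite{GP} showed that the linear case of the first problem is equivalent to solving mean payoff games. Several variants of the second problem are known to be decidable. Grigoriev and Vorobjov \cite{GV} decide in singly exponential time whether a linear prevariety is the tropicalization of a \emph{linear} subspace. For fans with prescribed multiplicities, Katz and Payne \cite{KP} construct realization spaces of finite type. Without multiplicities, Yu \cite{Yu} proved that the Bergman fan of a matroid can be a tropical variety only if the matroid is algebraic. In characteristic zero, this reduces the question for Bergman fans to linear representability. Recent undecidability results on neighboring questions concern algebraic matroids in positive characteristic \cite{BY} and trinomials in polynomial ideals \cite{BHK}.

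In this paper we determine the exact complexity of the second and the third problem, in the lowest possible degree. Roughly, the results are as follows. \textsc{Tropical Consistency} is equivalent to the halting problem. This remains true if all polynomials are linear and both their number and the number of variables are fixed, so that only the coefficients vary. \textsc{Tropical Connectivity} is PSPACE-complete, already for quadratic polynomials. The precise statements are Theorem~\ref{th:main}, Corollary~\ref{co:main} and Theorem~\ref{th:conn}.

Section~\ref{se:prelim} collects the facts that we use. The results are stated in Section~\ref{se:results} and proved in Section~\ref{se:proofs}. A short final section discusses the role of multiplicities.

\section{Preliminaries}\label{se:prelim}

\subsection{Tropical geometry}

We write $\oplus=\min$ and $\odot=+$. The hypersurface $\T(f)\subset\R^n$ of a tropical polynomial $f$ consists of the points at which two or more terms of $f$ are minimal. Let $K$ be the field of Puiseux series in $t$ over $\C$, with valuation $\ord$ and valuation ring $\OO$. A bar denotes reduction from $\OO$ to $\C$. A \emph{tropical variety} is the closure of $\ord X$ for a closed subvariety $X\subset(K^*)^n$, which may be reducible.

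For a vector $b$ over $K$, let $\nu(b)$ be the smallest order of an entry. If $b$ is a group of coordinates, then $\nu(b)$ also denotes the minimum of the corresponding real coordinates. The \emph{direction} of $b\ne0$ is the reduction of $t^{-\nu(b)}b$, regarded as a point of complex projective space.

We describe irreducible varieties by their generic points. A \emph{tuple} $x=(x_1,\dots,x_n)$ consists of nonzero elements of a large algebraically closed extension field of $K$. Its \emph{locus} is the irreducible subvariety of $(K^*)^n$ defined by the relations among the $x_i$, and $\T(x)$ is the tropicalization of the locus. A \emph{cycle} is a balanced weighted rational polyhedral complex. We use the following standard facts, see \cite[Chapters 3 and 6]{MS}, \cite{Gu}, \cite{AR}.

\begin{enumerate}
\item[(T1)] $\T(x)$ is connected. It supports a natural cycle with positive weights, whose dimension is the transcendence degree of $K(x)$ over $K$. Tropicalization commutes with monomial maps. A projection which preserves the dimension pushes the cycle forward to a positive multiple of the cycle of the image.
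\item[(T2)] After a subdivision, the initial variety on each open maximal cell is a fixed finite union of cosets of the subtorus parallel to the cell. Hence a Laurent term $t^\gamma x^\alpha$ whose order vanishes on the cell has only finitely many residues at the points over the cell.
\item[(T3)] Consider the sequences in $\T(x,u)$ whose $u$-coordinates all tend to $+\infty$. The finite limits of their $x$-coordinates form the tropicalization of $\overline X\cap\{u=0\}$, where $\overline X$ is the closure of the locus of $(x,u)$ in $(K^*)^n\times K^l$.
\item[(T4)] Let $Z$ be a cycle with positive weights and $\varphi=\min_i(\gamma_i+x_i)$ a tropical linear form. The \emph{modification} of $Z$ along $\varphi$ is the stable intersection of $Z\times\R$ with $\T(y\oplus\varphi)$. It consists of the graph of $\varphi$, with the weights of $Z$, and of vertical cells above the graph. Its support depends only on $\varphi$ and the support of $Z$, and the dependence is local. Modifications satisfy the projection formula.
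\end{enumerate}

\subsection{The geometry of tropical linear spaces}

A \emph{tropical linear space} is the intersection of the tropical hyperplanes given by the circuits of a loopless valuated matroid \cite{Sp}, \cite[Chapter 4]{MS}. It is invariant under adding multiples of $(1,\dots,1)$, and it determines the valuated circuits. If $x$ is a tuple of linear forms in independent variables, then $\T(x)$ is a tropical linear space, determined by the orders of the minors of the coefficient matrix.

\begin{enumerate}
\item[(L1)] Products, coordinate projections and modifications of tropical linear spaces are tropical linear spaces.
\item[(L2)] A cycle of full dimension in a tropical linear space $L$ has constant weights (apply \cite[Lemma 2.4]{FR} locally). So if $L$ is the tropicalization of a variety, then it is the tropicalization of an irreducible component.
\item[(L3)] Suppose that $\T(x)$ is covered by open sets, invariant under adding multiples of $(1,\dots,1)$, on each of which it agrees with some tropical linear space. Then $\T(x)$ is a tropical linear space.
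\end{enumerate}

The last fact follows from (T1) and two theorems of Hampe \cite{Ha}. A closed, connected, locally tropically convex set is tropically convex, and the support of a cycle with positive weights is tropically convex if and only if it is a tropical linear space.

\subsection{Model of computation}

We use Turing machines and the dense binary encoding of \cite{Th}. As there, terms may be absent from a polynomial. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma}, every recursively enumerable set of positive integers consists of those $e>0$ for which $D(e,\xi_1,\dots,\xi_l)=0$ is solvable in integers, for a suitable integer polynomial $D$.

A set is \emph{semilinear} if it is first-order definable in $(\R,+,<,1)$. By quantifier elimination, a semilinear property of a real parameter $e$ either holds for all large $e$ or fails for all large $e$. Likewise, a semilinear function of $e$ is eventually affine with rational coefficients.

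\section{Statement of problems and main results}\label{se:results}

The following two problems were introduced in \cite{Th}.

\medskip
\noindent{\bf Problem} \textsc{Tropical Consistency}:

\noindent{\bf Instance:} Tropical polynomials $f_1,\dots,f_m$ in $n$ variables with rational coefficients.

\noindent{\bf Question:} Is $\bigcap_{i=1}^m\T(f_i)$ a tropical variety?

\medskip
\noindent{\bf Problem} \textsc{Tropical Connectivity}:

\noindent{\bf Instance:} The same data, with $\bigcap_{i=1}^m\T(f_i)\neq\emptyset$.

\noindent{\bf Question:} Is $\bigcap_{i=1}^m\T(f_i)$ connected?

\medskip
Our main result is a universality theorem for linear systems with one parameter.

\begin{thm}\label{th:main}
A set $S\subset\N_0$ is recursively enumerable if and only if there are $n,m\in\N$, sets $E_1,\dots,E_m\subset\{1,\dots,n\}$ and numbers $\alpha_{ij},\beta_{ij}\in\Q$ such that, for every $k\in\N_0$, the prevariety
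\[
 P_k\ =\ \bigcap_{i=1}^m\T\Big(\bigoplus_{j\in E_i}(\alpha_{ij}k+\beta_{ij})\odot x_j\Big)\ \subset\ \R^n
\]
is a tropical variety exactly when $k\in S$. The data can be chosen so that every $P_k$ is a tropical linear space.
\end{thm}

\begin{cor}\label{co:main}
\textsc{Tropical Consistency} is many-one equivalent to the halting problem, and hence undecidable. There are constants $n$ and $m$ such that this already holds for $m$ linear polynomials in $n$ variables.
\end{cor}

In contrast, intersection and connectivity can be decided in polynomial time when $m$ is fixed \cite[Theorem 3.2]{Th}. For unbounded $m$ we obtain the following.

\begin{thm}\label{th:conn}
\textsc{Tropical Connectivity} is $\mathrm{PSPACE}$-complete. This already holds for polynomials of degree at most $2$ whose prevariety is a tropical variety.
\end{thm}

The degree cannot be lowered, since linear prevarieties are connected \cite{Th}.

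\begin{rem}
By adding unused variables we can achieve $m\le n$ in Corollary~\ref{co:main}. Lemma 4.1(a) in the arXiv version of \cite{Th} asserts that linear instances with $m\le n$ always have the answer \textsc{Yes}. This is not correct: the polynomials $x_1\oplus0$ and $x_1\oplus x_2\oplus0$ define a ray in $\R^2$.
\end{rem}

The tropical linear spaces that we construct have very large dimension, whereas every rational tropical line is a tropical variety.

\begin{openproblem}
Is it decidable whether the tropical linear space of a valuated matroid of rank $3$ is a tropical variety?
\end{openproblem}

\section{Proofs of the results}\label{se:proofs}

The proof of Theorem~\ref{th:main} has three ingredients. Section~\ref{se:amalgam} combines several realization problems into one. Section~\ref{se:rigid} forces a part of each realization to be linear. Section~\ref{se:forms} builds a tropical linear space which expresses that a form of unspecified degree satisfies given congruences. In Section~\ref{se:cons}, the exponents of such forms become the unknowns of a Diophantine equation.

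\subsection{Amalgams of tropical linear spaces}\label{se:amalgam}

A \emph{generic combination} of terms $t^{\gamma_i}x_i$ is a linear combination with generic complex coefficients. Its tropical form is $\min_i(\gamma_i+x_i)$. Two sets \emph{agree over} a subset $\Omega$ of the space of $x$-coordinates if they have the same points with $x$-coordinates in $\Omega$.

\begin{lemma}\label{le:mod}
Let $y\ne0$ be algebraic over $K(x)$, let $\varphi$ be a tropical linear form, and let $\Omega$ be open. Suppose that $\ord y\ge\varphi(\ord x)$ at the points of the locus of $(x,y)$ with $\ord x\in\Omega$. Suppose also that equality holds if $\ord x$ avoids a polyhedral set of dimension less than $\dim\T(x)$. Then $\T(x,y)$ agrees over $\Omega$ with the modification of $\T(x)$ along $\varphi$.

In particular, adjoining a generic combination modifies $\T(x)$ along its tropical form.
\end{lemma}

\begin{proof}
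We work over $\Omega$. The cycle of $(x,y)$ pushes forward to $\mu$ times the cycle of $x$, for some $\mu>0$. Its nonvertical cells lie in the graph of $\varphi$. Subtracting $\mu$ times the modification therefore leaves a cycle with only vertical cells. By balancing, the weights of this cycle are constant along vertical lines. They vanish below the graph, so the cycle is zero.

For a generic combination, subdivide $\T(x)$ so that the set of minimal terms is constant on each open cell. By (T2), generic coefficients prevent cancellation among these terms over all maximal cells.
\end{proof}

The next lemma allows us to ignore coordinates which enter only through terms of large order.

\begin{lemma}\label{le:mask}
Let $(x,p,q)$ be a tuple with $q$ algebraic over $K(x)$. Let $y$ consist of generic combinations of terms in $(x,p,q)$, with tropical forms $\varphi_i$. Suppose that over an open set $\Omega$, no term involving $q$ is minimal in any $\varphi_i$ on $\T(x,p,q)$, and that $\T(x,p)$ agrees over $\Omega$ with a tropical linear space $\Lambda$.

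Delete the terms involving $q$ from the $\varphi_i$, modify $\Lambda$ along the resulting forms, and forget $p$. This yields a tropical linear space which agrees with $\T(x,y)$ over $\Omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:mod}, $\T(x,p,q,y)$ is the iterated modification of $\T(x,p,q)$ along the $\varphi_i$. Over $\Omega$ these functions do not depend on $q$. By the projection formula, the modifications commute there with forgetting $q$. Now apply (T1), (T4) and (L1).
\end{proof}

Let $L$ be a tropical linear space with coordinates $x$. For $1\le j\le l$, let $L_j$ be a tropical linear space with coordinates $(x,p_j)$ which projects onto $L$ and has the same dimension as $L$. A \emph{joint realization} is a tuple $(x,p_1,\dots,p_l)$ with $\T(x,p_j)=L_j$ for all $j$.

An \emph{amalgam} is a tropical linear space with groups of coordinates $x$, $u_0,\dots,u_l$, $y_1,\dots,y_l$ which has two properties. Its projection to $x$ is $L$. For each $j\ge1$, the set of finite limits of $(x,y_j)$, as all coordinates of $u_j$ tend to $+\infty$, is $L_j$.

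Here is a candidate. Choose an integer $R$ with $\nu(p_j)>\nu(x)+1-R$ on $L_j$ for all $j$. The groups $u_i$ have the size of $x$, and $y_i$ has the size of $p_i$. Starting from $L_j$, add free coordinates $u_0$. Then add the entries of $u_1,\dots,u_l$ by modifications along the entries of $x\oplus u_0$. Add the entries of $y_j$ by modifications along the entries of $p_j\oplus(\nu(u_j)-R)$, and those of $y_i$, $i\ne j$, by modifications along $\nu(u_i)-R$. Finally, forget $p_j$. Call the resulting tropical linear space $\A_j$, and put
\begin{equation}\label{eq:amalgam}
 \A=\bigcup_{j=1}^l(\A_j\cap\Omega_j),\qquad
 \Omega_j=\{\nu(u_i)<\nu(x)+1\text{ for all }i\notin\{0,j\}\}.
\end{equation}

\begin{lemma}\label{le:amalgam}
{\rm(a)} If an amalgam is a tropical variety, then there is a joint realization.

{\rm(b)} If there is a joint realization, then $\A$ is an amalgam and a tropical variety.
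\end{lemma}

\begin{proof}
(a) By (L2), the amalgam equals $\T(x,u_0,\dots,y_l)$ for some tuple. Let $X$ be the locus of $x$. Applying (T3) to $(x,y_j,u_j)$ and then (L2), we get an irreducible variety with tropicalization $L_j$ which projects into $X$. It dominates $X$, because $L_j$ projects onto $L=\T(x)$. So it is the locus of a tuple $(x,p_j)$ with the given $x$.

(b) Adjoin independent variables $u_0$ to the joint realization. Let each entry of $u_j$, $j\ge1$, be a generic combination of the corresponding entries of $x$ and $u_0$. Let each entry of $y_j$ be a generic combination of the corresponding entry of $p_j$ and all entries of $t^{-R}u_j$. Put $T=\T(x,u_0,\dots,y_l)$.

For $i\ne j$, the entries of $x$ are complex linear combinations of those of $u_i$ and $u_j$. Hence $\min\{\nu(u_i),\nu(u_j)\}\le\nu(x)$ on $T$, and the $\Omega_j$ cover $T$. Over $\Omega_j$ we have $\nu(u_i)-R<\nu(p_i)$ for all $i\notin\{0,j\}$. By Lemmas~\ref{le:mod} and~\ref{le:mask}, $T$ agrees there with $\A_j$. Thus $T=\A$, and this is a tropical linear space by (L3). It projects onto $L$.

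If $y_j$ stays bounded and $u_j$ tends to $+\infty$ in $T$, then eventually $\ord y_j=\ord p_j$. So all limits lie in $L_j$. Conversely, at a general point of the locus of the joint realization we can choose $u_0$ so that $\nu(u_j)$ is arbitrarily large. The orders of $(x,p_j)$ at such points are dense in $L_j$, so every point of $L_j$ is a limit.
\end{proof}

\subsection{Rigid linear configurations}\label{se:rigid}

If $\T(x)$ is a tropical linear space, then by (T1) its matroid is the matroid of algebraic dependence of $x$, as observed in \cite{Yu}. In particular, parallel elements differ by a factor in $K$. We say that a circuit $\{x_1,x_2,x_3\}$ has \emph{exponent} $\lambda\in\Q_{>0}$ if the roots $x_i^{1/\lambda}$ are linearly dependent over $K$.

For any such circuit, with or without an exponent, the locus of $(x_1/x_3,x_2/x_3)$ is a plane curve whose Newton polygon is a multiple of the standard triangle. So the curve has places at which the orders of the two ratios are positive multiples of $(1,0)$ and of $(0,1)$. The differentials $\omega=\dlog(x_1/x_3)$ and $\omega'=\dlog(x_2/x_3)$ over $K$ are therefore linearly independent over $K$, and
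\begin{equation}\label{eq:z}
 \omega'=\frac z{z-1}\,\omega
\end{equation}
for a unique nonconstant function $z$ on the curve. If $\omega=\lambda\dlog z$ with $\lambda\in K$, then $\omega'=\lambda\dlog(z-1)$. Comparing residues gives $\lambda\in\Q_{>0}$, and the circuit has exponent $\lambda$. Conversely, exponent $\lambda$ implies $\omega=\lambda\dlog z$. Hence the exponent is unique if it exists.

The matroid in the next lemma is the group configuration used in \cite{EH}. The calculation is in the spirit of the rigidity of Bol's web \cite{Bo}.

\begin{lemma}\label{le:k4}
Let $(x_{ij})_{0\le i<j\le3}$ be a tuple whose tropicalization is a tropical linear space with the matroid of the complete graph $K_4$. Then the four triangles have a common exponent.
\end{lemma}

\begin{proof}
Put $\omega_{ij}=\dlog(x_{ij}/x_{01})$. Then $\omega_{02}\wedge\omega_{03}\ne0$ by algebraic independence. As in \eqref{eq:z}, write $\omega_{12}=\frac z{z-1}\omega_{02}$ and $\omega_{13}=\frac y{y-1}\omega_{03}$. The triangles $023$ and $123$ give functions $g,g'$ with
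\[
 \omega_{23}=g\,\omega_{02}+(1-g)\,\omega_{03}=g'\omega_{12}+(1-g')\,\omega_{13}.
\]
Eliminating $g'$ yields $g/z+(1-g)/y=0$, that is, $g=z/(z-y)$.

All $\omega_{ij}$ are closed. From $d\omega_{12}=d\omega_{13}=0$ we get $\dlog z=\kappa\,\omega_{02}$ and $\dlog y=\kappa'\omega_{03}$ for functions $\kappa,\kappa'$. Differentiating gives $d\kappa\wedge\omega_{02}=d\kappa'\wedge\omega_{03}=0$. From $d\omega_{23}=0$ we get
\[
 0=\dlog(y/z)\wedge(\omega_{02}-\omega_{03})=(\kappa-\kappa')\,\omega_{02}\wedge\omega_{03}.
\]
So $\kappa=\kappa'$, hence $d\kappa=0$ and $\kappa\in K^*$. Put $\lambda=1/\kappa$. The five forms $\omega_{02},\omega_{12},\omega_{03},\omega_{13},\omega_{23}$ are $\lambda$ times the logarithmic differentials of $z$, $z-1$, $y$, $y-1$, $z-y$. The claim follows.
\end{proof}

Let $\E$ be a finite family of nonzero linear forms in $y_1,\dots,y_d$, where $d\ge3$. Let $\Theta\subset K$ be a finite set containing $0$ and $\pm1$. We build the \emph{rigid extension} of $(\E,\Theta)$ in two steps. First add to $\E$ the forms
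\[
 y_i-\theta y_j\quad(i\ne j),\qquad y_1-\theta y_2-\eta y_3\qquad(\theta,\eta\in\Theta).
\]
These come from the classical von Staudt constructions, cf.\ \cite{Mn}. Then let $W$ consist of $0$, of all partial sums $\sum_{i\le j}c_iy_i$ of the forms $\sum_ic_iy_i$ obtained so far, and of three generic forms $o_1,o_2,o_3$ with complex coefficients. Add all differences of distinct elements of $W$.

To \emph{rescale} tuples by $\lambda\in\Q_{>0}$ means to replace all entries by $\lambda$-th roots and to apply the automorphism $t\mapsto t^\lambda$ of $K$ to their loci. This does not change any of the sets $\T(\cdot)$.

\begin{lemma}\label{le:rigid}
Let $x$ be a tuple with the same tropicalization as the rigid extension of $(\E,\Theta)$. After rescaling, the entries $x_\ell$, $\ell\in\E$, are linear forms in independent variables $y_1^*,\dots,y_d^*$. Moreover, there is a map $\Theta\to K$, $\theta\mapsto\theta^*$, which fixes $1$, preserves orders, and preserves all sums and products within $\Theta$, such that the entry belonging to $y_i-\theta y_j$ is a unit of $\OO$ times $y_i^*-\theta^*y_j^*$.
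\end{lemma}

\begin{proof}
Three affinely independent elements of $W$ give a circuit, and four give a $K_4$. Let $w_1,w_2,w_3\in W\setminus\{o_1,o_2,o_3\}$ be affinely independent. Apply Lemma~\ref{le:k4} to $(w_1,w_2,w_3,o_1)$, to $(w_2,w_3,o_1,o_2)$ and to $(w_3,o_1,o_2,o_3)$. It shows that the circuit of $(w_1,w_2,w_3)$ has the same exponent as that of $(o_1,o_2,o_3)$. After rescaling, this exponent is $1$. Now use the triangles formed by $0$ and two consecutive partial sums. By induction, every entry from the first step of the construction is a linear form in the entries $y_i^*$ belonging to the $y_i$.

These linear forms have the original valuated matroid. So the entry belonging to $y_i-\theta y_j$ is a unit times $y_i^*-\theta_{ij}y_j^*$, where $\ord\theta_{ij}=\ord\theta$. Multiply the $y_j^*$ by units so that $1_{1j}=1$. For distinct $i,j,k$ and $\theta,\eta,\theta\eta\in\Theta$, the forms $y_i-\theta y_j$, $y_j-\eta y_k$, $y_i-\theta\eta y_k$ are dependent. This gives $\theta_{ij}\eta_{jk}=(\theta\eta)_{ik}$. It follows that all $1_{ij}$ equal $1$, that $\theta^*=\theta_{ij}$ does not depend on $i,j$, and that products are preserved.

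The form $y_1-\theta y_2-\eta y_3$ lies in the span of $y_1-\theta y_2$ and $y_3$, and in the span of $y_1-\eta y_3$ and $y_2$. So its entry is proportional to $y_1^*-\theta^*y_2^*-\eta^*y_3^*$. It also lies in the span of $y_1-(\theta+\eta)y_2$ and $y_2-y_3$. If $\theta+\eta\in\Theta$, this gives $(\theta+\eta)^*=\theta^*+\eta^*$.
\end{proof}

\begin{rem}\label{re:value}
Suppose that $\E$ contains $y_i,y_j,y_i-y_j,y_i-\theta y_j$, where $\theta\in\Theta$ is a unit. Put $z=y_i^*/y_j^*$. Then $z/(z-1)$ and $z/(z-\theta^*)$ are quotients of logarithmic differentials of ratios of the four entries. Such quotients do not change when we take roots, and $t\mapsto t^\lambda$ preserves residues. Hence the residue of $\theta^*$ is determined by these four entries of the original tuple $x$.
\end{rem}

\subsection{Congruences for forms}\label{se:forms}

Fix an integer $\delta\ge1$. A \emph{congruence system} is a list of pairs $(A_i,B_i)$, $1\le i\le l$, of matrices in $\OO^{\rho\times\rho_i}$ which have left inverses over $\OO$. A \emph{solution modulo $t^\gamma$} is a homogeneous polynomial $f$ over $\OO$ in $\rho$ variables, of any degree $N\ge1$, such that
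\[
 f\circ A_i\equiv f\circ B_i\pmod{t^\gamma}\quad\text{and}\quad\overline{f\circ A_i}\ne0\qquad(1\le i\le l).
\]
Congruences of polynomials are meant coefficientwise.

Consider the graph with vertices $-l,\dots,l$ and edges $\{0,i\}$, $\{i,-i\}$, $\{0,-i\}$ for $1\le i\le l$. To each vertex $v$ we attach a block $a_v$ of variables, of size $\rho$ for $v=0$ and of size $\rho_i$ for $v=\pm i$. Let $a$ be the tuple of all variables, and let $d$ be their number. To the edges we attach the vectors of linear forms
\begin{equation}\label{eq:s}
 s_{\{0,i\}}=a_0+A_ia_i,\qquad s_{\{i,-i\}}=a_i+a_{-i},\qquad s_{\{0,-i\}}=a_0+B_ia_{-i}.
\end{equation}
Thus each $s_\eps$ has the shape $b_1+Cb_2$, where $b_1,b_2$ are the two blocks of the edge $\eps$ and $C$ has a left inverse over $\OO$. Let $w_\eps$ consist of all the other blocks.

Let $\hat a_v$ and $\hat s_\eps$ arise from $a_v$ and $s_\eps$ by independent generic complex changes of basis. Define $\hat a$ and $\hat w_\eps$ accordingly. Put $M=5\delta+1$. Let each entry of $\tau_\eps$ be a generic combination of the corresponding entry of $\hat s_\eps$ and all entries of $t^{-M}\hat w_\eps$. We call $(\hat a,\tau)$ the \emph{visible forms} of the system. Finally, put
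\[
 \varphi_\eps=\min\{\nu(s_\eps),\,\delta+\nu(a)\}.
\]
This is a tropical linear form in $(\hat a,\hat s_\eps)$. For a solution $f$, let $f_\eps=f$ if $0\in\eps$, and let $f_{\{i,-i\}}=f\circ A_i$.

The point of the following lemma is that the threshold $5\delta$ does not depend on the degree.

\begin{lemma}\label{le:interpol}
Let $f$ be a solution modulo $t^{\delta+1}$ of degree $N$. There is a form $F\in\OO[a]$ of degree $N$, whose restriction to each single block has nonzero reduction, such that for every edge $\eps$ and every point $a\ne0$,
\begin{equation}\label{eq:approx}
 \nu(w_\eps)>\nu(a)+5\delta\quad\Longrightarrow\quad\ord\big(F-f_\eps(s_\eps)\big)>N\varphi_\eps.
\end{equation}
\end{lemma}

\begin{proof}
We first prescribe $F$ on the subspaces $w_\eps=0$. If $0\in\eps$, we take $f(s_\eps)$. For $\eps=\{i,-i\}$, write $(f\circ B_i-f\circ A_i)(y)=\sum_jy_jg_j(y)$ with forms $g_j\equiv0\pmod{t^{\delta+1}}$, and take
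\[
 f_\eps(s_\eps)+\sum_j(a_{-i})_j\,g_j(s_\eps).
\]
The last sum has order greater than $N\varphi_\eps$. These prescriptions restrict to $f$, $f\circ A_i$, $f\circ B_i$ on the blocks $a_0,a_i,a_{-i}$. So they agree on common monomials, and they are the restrictions of one form $F$.

For $j=1,2,\dots$ with $5j<N$, we now correct $F$ so that, for each $\eps$, its part of degree $j$ in $w_\eps$ lies in the ideal $(s_\eps)^{N-5j}$. The correction for $(j,\eps)$ will have degree $j$ in $w_\eps$ and will lie in $I=(b_1)^{j+1}\cap(b_2)^{j+1}$. For any other edge $\eps'$, one of the blocks $b_1,b_2$ of $\eps$ belongs to $w_{\eps'}$. Hence the correction disturbs no condition of degree at most $j$ for $\eps'$.

It suffices to show that every monomial $g$ of degree $N-j$ in $(b_1,b_2)$ is congruent modulo $I$ to a form in $(s_\eps)^{N-5j}$. We may assume that $g$ has degree at most $j$ in one of the two blocks. Call this block $b$ and the other one $b'$, so that $g\in(b')^{j+1}$. The entries of $b'$ are $\OO$-linear combinations of those of $s_\eps$ and $b$. Therefore $g$ is congruent modulo $(b)^{j+1}$ to a sum of products, each of which has at least $N-2j$ factors from $s_\eps$.

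In each product select $2j+1$ of these factors. Their product lies in $(b)^{j+1}+(b')^{j+1}$, and we replace it by its summand in $(b')^{j+1}$. We obtain a form
\[
 g'\in(b')^{j+1}\cap(s_\eps)^{N-4j-1}\quad\text{with}\quad g'\equiv g\pmod{(b)^{j+1}}.
\]
Then $g'-g\in I$ and $N-4j-1\ge N-5j$, as required.

To verify \eqref{eq:approx}, normalize $\nu(a)=0$, so that $0\le\varphi_\eps\le\delta$. For every $j\ge1$, the part of $F$ of degree $j$ in $w_\eps$ has order greater than $\max\{N-5j,0\}\,\varphi_\eps+5j\delta\ge N\varphi_\eps$.
\end{proof}

\begin{lemma}\label{le:gadget}
Suppose that the system has a solution modulo $t^{\delta+1}$. Then there is an element $h$, algebraic over $K(a)$, such that $G=\T(\hat a,\tau,h)$ has the following properties.
\begin{enumerate}
\item[(G1)] $G$ is a $d$-dimensional tropical linear space projecting onto $\T(\hat a,\tau)$.
\item[(G2)] On $G$ we have $\nu(h)\ge\nu(\hat a)$, with equality if the minimum $\nu(\hat a)$ is attained only once.
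\item[(G3)] On $G$ we have $\nu(h)\ge\min\{\nu(\tau_\eps),\,\nu(\hat w_\eps)-M,\,\delta+\nu(\hat a)\}$ for all $\eps$.
\end{enumerate}
For fixed block sizes, $G$ depends only on $\delta$ and on the valuated matroid of $(\hat a,\hat s)$, and the dependence is semilinear.
\end{lemma}

\begin{proof}
Take $F$ from Lemma~\ref{le:interpol} and a generic complex linear form $\ell$, and let
\[
 h^N=F(a)+t^{\delta N}\ell(a)^N.
\]
In the generic basis $\hat a$, the right-hand side has coefficients in $\OO$ and unit coefficients at all pure powers. So $\T(\hat a,h)$ is the tropical hyperplane obtained by modifying $\R^d$ along $\nu(\hat a)$. This proves (G2), and it proves (G3) where $\nu(w_\eps)\le\nu(a)+M$. Elsewhere, (G3) follows from \eqref{eq:approx} and from $\nu(s_\eps)\ge\min\{\nu(\tau_\eps),\nu(w_\eps)-M\}$.

For each nonempty set $J$ of vertices, consider the open set
\[
 \Omega_J=\{\nu(\hat a_v)<\nu(\hat a)+M\text{ for }v\in J,\ \ \nu(\hat a_v)>\nu(\hat a)+5\delta\text{ for }v\notin J\}.
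\]
These sets cover $\R^d$. If $J\not\subset\eps$, then over $\Omega_J$ the terms from $\hat s_\eps$ are not minimal in $\tau_\eps$. Let $\hat s_J$ consist of the $\hat s_\eps$ with $J\subset\eps$.

\smallskip
\noindent\emph{Claim.} Over $\Omega_J$, the set $\T(\hat a,\hat s_J,h)$ agrees with the modification of $\T(\hat a,\hat s_J)$ along $\nu(\hat a)$ if no edge contains $J$, and along $\varphi_\eps$ if $\eps$ is an edge containing $J$.

\smallskip
Given the claim, Lemma~\ref{le:mask} shows that $G$ agrees over each $\Omega_J$ with a tropical linear space built from $\T(\hat a,\hat s)$ by prescribed projections and modifications. This proves the last assertion of the lemma and, by (L3), also (G1).

We have already seen the first case of the claim. So let $J\subset\eps$. By \eqref{eq:approx}, $\ord h\ge\varphi_\eps$ over $\Omega_J$. Call a point over $\Omega_J$ \emph{bad} if $\bar f_\eps$ vanishes at the direction of $s_\eps$. We show that the orders of $(\hat a,\hat s_J)$ at bad points lie in finitely many subspaces of dimension less than $d$.

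Let $d_J$ be the total size of the blocks in $J$. The other blocks contribute $d-d_J$ coordinates. Consider the vectors $a_v$ with $v\in J$ and $s_{\eps'}$ with $J\subset\eps'$. Their values of $\nu$ and their directions fall into the following cases.

\smallskip
\noindent\emph{Case $J=\{v\}$:} All values of $\nu$ are equal. All directions are determined by that of $a_v$, which ranges over $\PP^{d_J-1}$.

\smallskip
\noindent\emph{Case $J=\eps$ and $\nu(b_1)=\nu(b_2)=\nu(s_\eps)$:} The directions are determined by that of $(b_1,b_2)$, which ranges over an open subset of $\PP^{d_J-1}$.

\smallskip
\noindent\emph{Case $J=\eps$ and one of $\nu(b_1),\nu(b_2),\nu(s_\eps)$ exceeds the other two:} Those two are then equal. The directions are determined by the pair of directions of $b_1$ and $b_2$, or by that of $s_\eps$ and $b_2$ if $\nu(s_\eps)$ is largest. This pair ranges over a product of projective spaces of dimension $d_J-2$.

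\smallskip
In each case there are $j\in\{1,2\}$ distinct values of $\nu$, and the directions are given by morphisms on an irreducible variety of dimension $d_J-j$. Badness is a proper closed condition on this variety, because $f$, $f\circ A_i$ and $f\circ B_i$ have nonzero reductions.

An entry of $\hat a_v$ or $\hat s_{\eps'}$ has order $\nu(a_v)$ or $\nu(s_{\eps'})$, respectively, unless the corresponding direction lies on a generic hyperplane. By Bertini's theorem, at most $d_J-j-1$ of these hyperplane conditions hold at any one bad point. So the orders depend on at most $(d-d_J)+j+(d_J-j-1)=d-1$ parameters, as asserted.

Now subdivide $\T(\hat a,\hat s_J)$ so that (T2) holds and the set of minimal terms of $\varphi_\eps$ is constant on open cells. Over a maximal cell, divide $(s_\eps,t^\delta a)$ by a minimal term. The residue $(\sigma,\alpha)$ of the quotient lies in a finite set of nonzero vectors, and this set does not depend on $\ell$. By \eqref{eq:approx}, the corresponding residue of $h^N$ is $\bar f_\eps(\sigma)+\ell(\alpha)^N$. If $\alpha\ne0$, it is nonzero because $\ell$ is generic. If $\alpha=0$, it is nonzero unless the point is bad. Hence $\ord h=\varphi_\eps$ outside a set of dimension less than $d$, and the claim follows from Lemma~\ref{le:mod}.
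\end{proof}

\begin{lemma}\label{le:converse}
Let $(a^*,s^*,\hat a^*,\tau^*)$ be linear forms in the variables $a^*$ with the same tropicalization as $(a,s,\hat a,\tau)$. Suppose that $s^*$ is given by \eqref{eq:s} with matrices $A_i^*,B_i^*$ over $\OO$. If $\T(\hat a^*,\tau^*,h)$ satisfies {\rm(G1)--(G3)} for some $h$, then the system $(A_i^*,B_i^*)$ has a solution modulo $t^\delta$.
\end{lemma}

\begin{proof}
We drop the stars. The relations $\nu(\hat a_v)=\nu(a_v)$ and $\nu(\tau_\eps)\ge\min\{\nu(s_\eps),\nu(w_\eps)-M\}$ still hold, since they are properties of the tropicalization.

By (G1), $h$ is algebraic over $K(a)$, say of degree $N$. Let $F\in K(a)$ be its norm. At a general point, $F$ is the product of the $N$ values of $h$, so $\ord F\ge N\nu(a)$ by (G2). Thus $F$ has no poles, and it is a form of degree $N$ with coefficients in $\OO$. Evaluate $F$ at a general point where one entry of $\hat a_v$ has order $0$ and all other entries of $\hat a$ have positive order. By (G2) the value is a unit. Hence the restriction $F_v$ of $F$ to the block $a_v$ has nonzero reduction.

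By (G3) and continuity, on the subspace $w_\eps=0$ we have
\[
 \ord F\ \ge\ N\min\{\nu(s_\eps),\delta+\nu(a)\}\ =\ N\min\{\nu(s_\eps),\delta+\nu(b_2)\}.
\]
Since $(s_\eps,b_2)$ are coordinates on this subspace, $F$ equals $\Phi(b_1+Cb_2,t^\delta b_2)$ there, for a form $\Phi$ over $\OO$. Consequently,
\[
 F(0,b_2)\equiv\Phi(Cb_2,0)=F(Cb_2,0)\pmod{t^\delta}.
\]
The three edges in \eqref{eq:s} now give $F_0\circ A_i\equiv F_i\equiv F_{-i}\equiv F_0\circ B_i$. So $F_0$ is a solution.
\end{proof}

\subsection{Tropical consistency}\label{se:cons}

We begin with the upper bound.

\begin{lemma}\label{le:re}
The \textsc{Yes}-instances of \textsc{Tropical Consistency} are recursively enumerable.
\end{lemma}

\begin{proof}
The prevariety $P$ is the closure of its rational points, and the rational points of the tropicalization of $X$ are exactly those of $\ord X$. So we ask whether $\ord X=P\cap\Q^n$ for some $X$. If the number and the degrees of the equations of $X$ are fixed, this is a first-order sentence about the valued field $K$ with the constant $t$. Such sentences are decidable \cite{Ro}. We run through all numbers and degrees.
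\end{proof}

Next we put Diophantine equations into a form in which every single operation has generic inputs.

\begin{lemma}\label{le:dioph}
Let $S'$ be a recursively enumerable set of positive integers. There is a finite system of equations $r_i+r_j=r_k$ and $r_ir_j=r_k$, each in three distinct unknowns, with the following properties.
\begin{enumerate}
\item[(a)] Every solution in positive integers has $r_0\in S'$.
\item[(b)] Let $Q$ be a nonzero polynomial in two variables. For every sufficiently large $e\in S'$ there is a solution in integers $\ge e$, with $r_0=e$, such that $Q(r_i,r_j)\ne0$ for every equation.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Diophantine equation $D(r_0,\xi)=0$ for $S'$. Write each $\xi_i$ as a difference of two positive unknowns, which can be taken arbitrarily large. Multiply the equation by $r_0$, move the negative terms to the other side, and add $2r_0$ to both sides. Each side can now be computed from the unknowns by additions and multiplications. Introduce unknowns for the intermediate results, using the same unknown for both final results.

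Finally, replace each equation $r_i\circ r_j=r_k$, where $\circ$ is $+$ or $\cdot$, by
\[
 r_i\circ u=v,\qquad r_j\circ v=w,\qquad r_k\circ u=w
\]
with new unknowns $u,v,w$. Then (a) holds. For large $r$, the polynomial $Q(r,\cdot)$ is nonzero. So (b) follows by choosing each $u$ large.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{th:main}.}
One direction follows from Lemma~\ref{le:re}. For the other, let $S$ be recursively enumerable. We apply Lemma~\ref{le:dioph} to the unbounded set
\[
 S'=\{2^j:j\ge0\}\cup\{2^j(2k+3):j\ge0,\ k\in S\}.
\]

\smallskip
\noindent\emph{Step 1: The construction.}
Let $e\in S'$ be large, and take a solution as in Lemma~\ref{le:dioph}(b), for a polynomial $Q$ to be specified in Step~2. Put $\varpi=t^e$ and $\delta=e+1$. To each unknown $r$ we attach two new variables $y,y'$ and the \emph{number line} $(y,y',y-y',y-ry')$. With $c=2^r$, we also attach the congruence system in which $A_1,A_2,A_3$ are the $3\times3$ identity matrix and
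\begin{equation}\label{eq:int}
\begin{gathered}
 B_1=\diag(2,c^{-1},1),\qquad B_2=\diag(1+\varpi,1-r\varpi,1),\\
 B_3=\diag(1,1-c\varpi,1+\varpi).
\end{gathered}
\end{equation}
Since $\varpi^2\equiv0\pmod{t^{\delta+1}}$, it has the solution $X^rYZ^c$ modulo $t^{\delta+1}$. (Recovering an exponent from a first-order term is a familiar device, see \cite{De}.)

To the unknown $r_0=e$, with $c=2^e$, we attach a second system, consisting of the pairs
\begin{equation}\label{eq:input}
 \big(\diag(1,1,1),\ \diag(2,1,c^{-1})\big),\qquad(v_0,v_1),\qquad(v_0,v_2),
\end{equation}
where $v_0=(0,1+\varpi,0)^T$, $v_1=(t,1,1)^T$ and $v_2=(1,1,\varpi)^T$. It has the solution $Y^{e+1}+(e+1)X^eZ$ modulo $t^{\delta+1}$.

All number lines and systems use disjoint sets of variables. Let $x$ consist of all number lines and of the visible forms of all systems. We define tuples $p_j$, and thereby tropical linear spaces $L_j=\T(x,p_j)$, of three kinds.
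\begin{enumerate}
\item[(i)] For each congruence system, we take the element $h$ of Lemma~\ref{le:gadget}. Then $L_j$ is the product of $G$ with the tropicalization of the rest of $x$.
\item[(ii)] For each unknown $r$, we take the rigid extension of its number line together with the forms $a,s,\hat a,\hat s,\tau$ of its systems. Here $\Theta$ consists of $0,1,t,\varpi,r,c,c^{-1}$, of the numbers that occur when the matrix entries are computed from these, and of their negatives.
\item[(iii)] For each equation, we take the rigid extension of its three number lines. Here $\Theta$ consists of $0,\pm1$ and the values of the three unknowns.
\end{enumerate}
In \eqref{eq:amalgam} we can take $R$ to be a fixed large multiple of $e$. By Lemma~\ref{le:amalgam}(b), the resulting set $\A$ is an amalgam and a tropical variety.

\smallskip
\noindent\emph{Step 2: Dependence on $e$.}
Regard $t,\varpi,r,c$ and the generic coefficients as indeterminates, writing $t^{-M}=\varpi^{-5}t^{-6}$. Each nonzero minor of a configuration of kind (ii) is a Laurent polynomial in $\varpi$ and $t$. Consider its lowest term, ordered first by the power of $\varpi$ and then by the power of $t$. The coefficient is a nonzero polynomial in $r$, $c^{\pm1}$ and the generic coefficients.

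A nonzero polynomial vanishes at $(r,2^r)$ for only finitely many positive integers $r$. So for large $e$ and $r\ge e$, this term determines the order of the minor. The order is then an affine function of $e$ which does not depend on the solution.

For kind (iii), the minors are polynomials in the two inputs of the equation and in generic coefficients. There are only two such configurations, one for sums and one for products. We choose $Q$ so that $Q\ne0$ forces all their nonzero minors to remain nonzero.

By the last assertion of Lemma~\ref{le:gadget} and by \eqref{eq:amalgam}, the sets $G$, $L_j$ and $\A$ are therefore members of semilinear families $G(e)$, $L_j(e)$ and $\A(e)$, defined without reference to a solution. For every large integer $e$, the spaces of kinds (ii) and (iii) are the tropicalizations of the stated configurations with generic complex values of the parameters.

Properties (G1)--(G3) and the property of being an amalgam are semilinear conditions on $e$. They hold for all large $e$ in the unbounded set $S'$, and hence for all large $e$. Moreover, for large $e$ the circuits of $\A(e)$ have fixed supports, and their normalized coefficients are affine functions of $e$.

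\smallskip
\noindent\emph{Step 3: The converse.}
Let $e$ be a large integer such that $\A(e)$ is a tropical variety. We show that $e\in S'$. Lemma~\ref{le:amalgam}(a) gives a joint realization of the $L_j(e)$. By Lemma~\ref{le:rigid} and Remark~\ref{re:value}, the number line of each unknown $r$ determines a residue $\bar r\in\C^*$. The spaces of kind (iii) show that these residues satisfy all equations. By Lemma~\ref{le:dioph}(a), it remains to prove that they are positive integers and that $\bar r_0=e$.

Fix an unknown $r$. Apply Lemma~\ref{le:rigid} to its space of kind (ii), rescaling the entire joint realization. We obtain units $r^*,c^*$ with residues $\bar r,\bar c$, and elements $t^*,\varpi^*$ of orders $1$ and $e$. Every entry of \eqref{eq:s} has the shape $y_i-\theta y_j$ with $\theta\in\Theta$. So, up to unit factors, the realization satisfies the hypotheses of Lemma~\ref{le:converse}. Its matrices are those of \eqref{eq:int}, and for $r_0$ also those of \eqref{eq:input}, with $r^*,c^*,t^*,\varpi^*$ in place of $r,c,t,\varpi$. These starred systems thus have solutions modulo $t^{e+1}$.

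A solution of \eqref{eq:int} contains a nonconstant monomial $X^iY^jZ^l$ with a unit coefficient. Comparing this coefficient in the three congruences gives
\[
 2^i=\bar c^{\,j},\qquad i=j\bar r,\qquad l=j\bar c.
\]
Hence $j>0$, and $\bar r,\bar c$ are positive rational numbers with $\bar c=2^{\bar r}$. It follows that $\bar r$ is a positive integer.

Now let $r=r_0$, and let $f$ be a solution of \eqref{eq:input}, of degree $N$. The element $2^i(c^*)^{-l}-1$ is a unit unless $i=\bar rl$. So the first pair shows that
\[
 f(X,1,Z)\equiv g(X^{\bar r}Z)\pmod{t^{e+1}}
\]
for a univariate polynomial $g$ over $\OO$. The other two pairs show that $g(0)$ is a unit and that
\[
 g\big((t^*)^{\bar r}\big)\equiv g(\varpi^*)\equiv g(0)(1+\varpi^*)^N\pmod{t^{e+1}}.
\]
Thus $g(\varpi^*)-g(0)$ and $g((t^*)^{\bar r})-g(0)$ both have order exactly $e$. By the first statement, $g'(0)$ is a unit. The second difference therefore has order $\bar r$, and $\bar r_0=e$.

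\smallskip
Altogether, for all large integers $e$ the tropical linear space $\A(e)$ is a tropical variety if and only if $e\in S'$. Fix a large $j$ and put $P_k=\A(2^j(2k+3))$. By Step~2, the circuits of $P_k$ are polynomials of the required form.
\hfill$\Box$

\medskip
Corollary~\ref{co:main} follows from Lemma~\ref{le:re} and from Theorem~\ref{th:main}, applied to the halting set.

\subsection{Connectivity}

The \emph{solution graph} of a Boolean formula is the subgraph of the cube induced by the satisfying assignments. Gopalan, Kolaitis, Maneva and Papadimitriou \cite{GKMP} proved that deciding its connectivity is PSPACE-complete for 3-CNF formulas. The formulas in their reduction are satisfiable by construction.

\medskip
\noindent\emph{Proof of Theorem~\ref{th:conn}.}
A prevariety is a union of polyhedra, one for each choice of two minimal terms in every $f_i$. Linear programming decides whether such a polyhedron is nonempty and whether two of them meet. By Savitch's theorem, the connectivity of their intersection graph can be decided in polynomial space.

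For hardness, take a satisfiable 3-CNF formula in $n$ variables, and delete tautological clauses. Write each clause as
\[
 x_{i_1}=\sigma_1\quad\text{or}\quad x_{i_2}=\sigma_2\quad\text{or}\quad x_{i_3}=\sigma_3\qquad(\sigma_j\in\{0,1\}).
\]
Let $U\subset\R^n$ be the set of real points satisfying all these conditions. For each clause, introduce three new variables $u_1,u_2,u_3$ and the four quadratic polynomials
\[
 (u_j\oplus0)\odot(x_{i_j}\oplus\sigma_j)\quad(j=1,2,3),\qquad(u_1\odot u_2)\oplus(1\odot u_3).
\]
They express that $u_1+u_2-u_3=1$, and that $u_j=0$ unless $x_{i_j}=\sigma_j$. The resulting prevariety $P$ is a finite union of rational affine subspaces, and hence a tropical variety.

The projection maps $P$ onto $U$, and its fibers are affine spaces. So the components of $P$ have disjoint closed images, and $P$ is connected if and only if $U$ is. Moving each coordinate linearly to the nearest point of $[0,1]$ is a deformation retraction of $U$ onto $U\cap[0,1]^n$. This set is a union of faces of the cube, and its $1$-skeleton is the solution graph. Thus $P$ is nonempty, and it is connected exactly when the solution graph is.
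\hfill$\Box$

\section{Related aspects on multiplicities}

By (L2), an irreducible variety whose tropicalization is a tropical linear space induces a constant multiplicity $\mu$ on it, and $\mu$ is the degree of the variety. A variety of degree $\mu$ is cut out by equations of degree at most $\mu$. So for each fixed $\mu$, the existence of such a variety is decidable, by the argument of Lemma~\ref{le:re}. The case $\mu=1$ is the problem treated in \cite{GV}.

If $S$ is the halting set, it follows that the smallest multiplicity with which $P_k$ can be realized, for $k\in S$, is not bounded by any computable function of $k$. This happens although the dimension, the ambient space and the underlying matroid of $P_k$ are all fixed.

\end{document}
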